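\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\textnormal{GL}}

\begin{document}

\title{A scaling method for strong shift equivalence of positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be a dense subring of $\R$. Boyle, Kim and Roush proved that
nonnegative matrices of eventual rank one which are strong shift
equivalent over $\U$ are also strong shift equivalent over $\U_+$.
We give a short, self-contained proof, which repairs the given
equivalence one step at a time. A change of coordinates shrinks the
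nilpotent parts of two factors $R,S$ until both factors are positive,
while $RS$ and $SR$ stay positive throughout. When the original
matrices are positive, no matrix has to be enlarged.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Williams \cite{Wi} showed that two shifts of finite type are
topologically conjugate exactly when their defining matrices are strong
shift equivalent (SSE) over $\mathbb Z_+$. Nonnegativity is a real
constraint here: Kim and Roush \cite{KR5} found primitive matrices
which are SSE over $\mathbb Z$ and not over $\mathbb Z_+$. It is natural
to ask how much of this constraint survives over a dense subring $\U$
of $\R$, where entries can be perturbed.

Kim and Roush studied this question with paths of positive matrices
\cite{KR1,KR2,KR3,KR4}, and settled it for matrices of eventual rank one
over a subfield of $\R$. Boyle, Kim and Roush
\cite[Theorem 6.4]{BKR} then removed the restriction on the ring:
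\emph{for every dense subring $\U$ of $\R$, nonnegative eventually rank
one matrices which are SSE over $\U$ are SSE over $\U_+$.}
We give a new proof of this statement, which is Theorem \ref{main}
below.

The proof in \cite{BKR}, the only one we know in this generality, first
converts the entire SSE into one conjugacy between larger positive
matrices. That takes the removal of degenerate matrices, a decomposition
into splittings, and an induction which alternates a Fiber Lemma with a
Splitting Lemma \cite[Sections 2, 3 and Appendix A]{BKR}. The conjugating
matrix is then given a positive determinant and joined to the identity
by a suitable path. Finally, a Path Theorem turns the path into an SSE
over $\U_+$.

We make no reduction to a conjugacy, and none of these preparations is
needed. Each matrix in the given chain can be made positive by its own
change of coordinates, so it is enough to treat one step $A=RS$, $B=SR$
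with $A$ and $B$ positive. We shrink the nilpotent parts of \emph{the
factors} $R$ and $S$ simultaneously. Up to a common sign, the factors
converge to positive matrices. Meanwhile $A$ and $B$ move along line
segments of positive matrices, and this motion does not change their
classes over $\U_+$.

Several ingredients have earlier sources. The principle that a positive
path yields an SSE is due to Kim and Roush, and our Path Lemma is a
version of \cite[Theorem 5.10(2)]{BKR}. We prove it by an open cover
argument, developing the two-step comparison in \cite[Lemma 5.8]{BKR}.
Shrinking the nilpotent part of a single square matrix appears in
\cite[Lemma 6.3]{BKR}, following Kim and Roush. Boyle and Schmieding
\cite[Section 3]{BS} combine it with approximation of elementary
matrices, as we do in Lemma \ref{conjugate}. Our Scaling Lemma could be
read from the canonical form of a pair $(R,S)$ under contragredient
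equivalence \cite{HM,Ho}. We prove it directly, by a device familiar
from the study of nilpotent elements in $\mathbb Z/2$-graded Lie
algebras \cite{KoR}. The new point is to apply the scaling to the
factors of an elementary equivalence.

Section \ref{densesec} contains the definitions and a density lemma.
The Path Lemma is proved in Section \ref{pathsec}, and the theorem in
Section \ref{onesec}. Appendix \ref{positiveapp} reduces nonnegative
matrices to positive ones. The proof uses only textbook linear algebra
and topology.

\section{Strong shift equivalence over a dense subring}\label{densesec}

Throughout, $\U$ is a dense (equivalently, nondiscrete) subring of $\R$
containing $1$, and $\U_+=\U\cap[0,\infty)$. Inequalities between
matrices are entrywise, and a matrix is \emph{positive} if all its
entries are greater than zero. We write $J$ for a square matrix with all
entries $1$.

\begin{definition}
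Let $\mathcal K$ be $\U$ or $\U_+$. An \emph{elementary strong shift
equivalence} (ESSE) over $\mathcal K$ from $A$ to $B$ is a pair $(R,S)$
of possibly rectangular matrices over $\mathcal K$ with $A=RS$ and
$B=SR$. Two matrices are \emph{SSE over} $\mathcal K$ if a finite chain
of ESSEs over $\mathcal K$ joins them. We write $A\approx B$ when $A$
and $B$ are SSE over $\U_+$.
\end{definition}

Coordinates can be changed independently at the two ends of an ESSE. If
$(R,S)$ is an ESSE over $\U$ from $A$ to $B$, and $V,W$ are invertible
over $\U$, then
\begin{equation}\label{change}
(V^{-1}RW,\ W^{-1}SV)\ \text{ is an ESSE over $\U$ from }
V^{-1}AV \text{ to } W^{-1}BW .
\end{equation}

Call a subset of $\GL(n,\R)$ a \emph{cone} if it is closed under
multiplication by positive scalars. No convexity is required.

\begin{lemma}[Density Lemma]\label{density}
Every nonempty open cone in $\GL(n,\R)$ contains an element of
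$\GL(n,\U)$.
\end{lemma}

\begin{proof}
The cone contains a matrix of determinant $\pm1$. By Gaussian
elimination, this matrix is $\textnormal{diag}(\pm1,1,\dots,1)$ times a
product of elementary matrices, each equal to $I$ except in one
off-diagonal entry. Replace those entries by nearby elements of $\U$.
\end{proof}

\section{From positive paths to strong shift equivalence}\label{pathsec}

For an $n\times n$ real matrix $A$, put
\[
\Omega(A)=\{G\in\GL(n,\R):\ G^{-1}AG>0\}.
\]
This is an open cone. So is each of its connected components, because
$\GL(n,\R)$ is locally connected and rays are connected.

\begin{lemma}[Path Lemma]\label{path}
Suppose $A$ is an $n\times n$ matrix over $\U$, and $V,V'\in\GL(n,\U)$
lie in the same component of $\Omega(A)$. Then
$V^{-1}AV\approx (V')^{-1}AV'$.
\end{lemma}

\begin{proof}
Consider the following condition on $G,W\in\GL(n,\R)$:
\begin{equation}\label{pair}
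G^{-1}W>0\qquad\text{and}\qquad W^{-1}AG>0 .
\end{equation}
When either variable is fixed, it defines an open cone in the other.
For $W\in\GL(n,\U)$, let $\mathcal O_W$ be the set of $G$ satisfying
\eqref{pair}. Multiplying the two inequalities shows
$\mathcal O_W\subset\Omega(A)$.

The sets $\mathcal O_W$ cover $\Omega(A)$. Indeed, given
$G\in\Omega(A)$, condition \eqref{pair} holds for $W=G(I+\epsilon J)$
with $\epsilon>0$ small. By the Density Lemma it then holds for some
$W\in\GL(n,\U)$.

If $G\in\mathcal O_W\cap\GL(n,\U)$, the two matrices in \eqref{pair}
form an ESSE over $\U_+$ from $G^{-1}AG$ to $W^{-1}AW$. By
connectedness, $V$ and $V'$ are joined by a finite chain of sets
$\mathcal O_W$ in which consecutive sets intersect. Each of these
intersections contains an element of $\GL(n,\U)$, again by the Density
Lemma. So any two consecutive terms of some finite sequence
$V=V_0,V_1,\dots,V_r=V'$ in $\GL(n,\U)$ lie in a common $\mathcal O_W$,
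and for that $W$,
\[
V_{i-1}^{-1}AV_{i-1}\ \approx\ W^{-1}AW\ \approx\ V_i^{-1}AV_i .
\qedhere
\]
\end{proof}

\begin{remark}
The set $\Omega(A)$ is defined by the polynomial inequalities
\[
\det(G)\,\textnormal{adj}(G)\,AG>0 ,
\]
so it has finitely many components \cite[Section 2.4]{BCR}. The Path
Lemma therefore shows at once that the positive matrices conjugate to
$A$ over $\U$ fall into finitely many SSE classes over $\U_+$. This is
the finiteness assertion of \cite[Theorem 5.16]{BKR}, obtained here
without centralizers. The use of semialgebraic sets for this purpose is
due to Chuysurichay (see \cite{Ch}). We will not need this remark.
\end{remark}

\section{Scaling the factors: the case of one nonzero eigenvalue}
\label{onesec}

\begin{definition}
A real $n\times n$ matrix $A$ is \emph{eventually rank one} if $A^k$ has
rank one for all large $k$. Equivalently, its characteristic polynomial
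is $t^{n-1}(t-\lambda)$ with $\lambda\neq0$.
\end{definition}

Such a matrix is conjugate over $\R$ to $(\lambda)\oplus N$ with $N$
nilpotent. Hence $P_A=\lambda^{-k}A^k$ is a rank one idempotent which
does not depend on $k\geq n$, and $AP_A=P_AA=\lambda P_A$. If $A$ is
positive, so are $\lambda=\textnormal{tr}\,A$ and $P_A$. Since $RS$ and
$SR$ have the same nonzero eigenvalues, with multiplicity, every matrix
SSE to $A$ is eventually rank one with the same $\lambda$.

\begin{theorem}[{\cite[Theorem 6.4]{BKR}}]\label{main}
Let $\U$ be a dense subring of $\R$. If two nonnegative, eventually rank
one matrices are SSE over $\U$, then they are SSE over $\U_+$.
\end{theorem}

The first lemma will make the intermediate matrices of an SSE positive.

\begin{lemma}\label{conjugate}
If $C$ is an eventually rank one $n\times n$ matrix over $\U$ with
$\lambda>0$, then $V^{-1}CV>0$ for some $V\in\GL(n,\U)$.
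\end{lemma}

\begin{proof}
A nilpotent matrix $N$ has the same Jordan form as $\epsilon N$ for
$\epsilon>0$. Thus the real conjugacy class of $C$ has $(\lambda)\oplus0$
in its closure. The closure is invariant under conjugation, so it also
contains the positive matrix $(\lambda/n)J$. Hence $\Omega(C)$ is
nonempty, and the Density Lemma applies.
\end{proof}

The second lemma will make the factors positive. For a square matrix $X$
and $s>0$, write $s^X=\exp((\log s)X)$.

\begin{lemma}[Scaling Lemma]\label{scaling}
Let $R,S$ be real matrices such that $A=RS$ and $B=SR$ are eventually
rank one, with nonzero eigenvalue $\lambda$. Put $P=P_A$ and $Q=P_B$.
Then there are real square matrices $X,Y$ such that for all $s>0$,
\begin{align}
s^{-X}R\,s^{Y}&=sR+(1-s)PR, &
s^{-Y}S\,s^{X}&=sS+(1-s)QS, \label{factors}\\
s^{-X}A\,s^{X}&=s^2A+(1-s^2)\lambda P, &
s^{-Y}B\,s^{Y}&=s^2B+(1-s^2)\lambda Q. \label{products}
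\end{align}
\end{lemma}

\begin{proof}
Define matrices, acting on column vectors, by
\[
M=\begin{pmatrix}0&R\\S&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}P&0\\0&Q\end{pmatrix},\qquad
N=M(I-\Pi).
\]
As $M^2=A\oplus B$, we have $\Pi=\lambda^{-k}M^{2k}$ for large $k$. So
the idempotent $\Pi$ commutes with $M$, and $N$ is nilpotent and vanishes
on the image of $\Pi$. Take a Jordan basis $v_1,\dots,v_d$ for $N$ on
$\ker\Pi$, so that $Nv_j\in\{0,v_{j-1}\}$, where $v_0=0$. Define $Z$ to
be zero on the image of $\Pi$, with $Zv_j=jv_j$. Then
\begin{equation}\label{grading}
NZ-ZN=N,\qquad Z\Pi=\Pi Z=0 .
\end{equation}
The diagonal blocks of $N$ are zero, and so are the off-diagonal blocks
of $\Pi$. Hence the off-diagonal blocks of the first equation, and the
diagonal blocks of the others, involve only the diagonal blocks $X,Y$
of $Z$. It follows that \eqref{grading} still holds when $Z$ is replaced
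by $X\oplus Y$. We make this replacement.

From $NZ=(Z+I)N$ we get $Ns^Z=s^{Z+I}N$, that is, $s^{-Z}Ns^Z=sN$.
Also $Z$ annihilates $\Pi M=M\Pi$ on both sides. Since $M=\Pi M+N$,
\[
s^{-Z}Ms^{Z}=\Pi M+sN=sM+(1-s)\Pi M .
\]
The off-diagonal blocks of this identity are \eqref{factors}. Squaring
it and using $\Pi M^2=\lambda\Pi$ gives
$s^{-Z}M^2s^Z=s^2M^2+(1-s^2)\lambda\Pi$, which is \eqref{products}.
\end{proof}

\begin{proposition}\label{onestep}
Suppose $R,S$ are matrices over $\U$ such that $A=RS$ and $B=SR$ are
positive and eventually rank one. Then $A\approx B$.
\end{proposition}

\begin{proof}
Use the notation of the Scaling Lemma. From $A^kR=RB^k$ and $B^kS=SA^k$
we get $PR=RQ$ and $QS=SP$, so
\[
PR=PRQ,\qquad QS=QSP,\qquad (PR)(QS)=PAP=\lambda P>0 .
\]
Each of $P,Q$ is a positive column times a positive row. So by the first
two equations, each of $PR$ and $QS$ is a scalar multiple of a positive
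matrix. By the third, the two scalars have positive product. Replacing
$(R,S)$ by $(-R,-S)$ if necessary, we may assume $PR>0$ and $QS>0$.

Let $\mathcal C_A$ and $\mathcal C_B$ be the components of $\Omega(A)$
and $\Omega(B)$ containing the identity. For $0<s\leq1$ the matrices
\eqref{products} are positive, so the paths $s^X$ and $s^Y$, which equal
$I$ at $s=1$, stay in $\mathcal C_A$ and $\mathcal C_B$. For small $s$
the matrices \eqref{factors} are positive too. For such an $s$, the
matrices $V=s^X$ and $W=s^Y$ satisfy
\begin{equation}\label{good}
V\in\mathcal C_A,\qquad W\in\mathcal C_B,\qquad
V^{-1}RW>0,\qquad W^{-1}SV>0 .
\end{equation}
When either of $V,W$ is fixed, \eqref{good} defines an open cone in the
other. Applying the Density Lemma first to $V$ and then to $W$, we obtain
\eqref{good} with $V$ and $W$ invertible over $\U$. Now
\[
A\ \approx\ V^{-1}AV\ \approx\ W^{-1}BW\ \approx\ B ,
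\]
by the Path Lemma at the two ends and by \eqref{change} in the middle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{positive}, we may assume that the two matrices $A,B$
are positive. Let $A=A_0,A_1,\dots,A_\ell=B$ be a chain of ESSEs over
$\U$. Every $A_i$ is eventually rank one, with $\lambda>0$. By Lemma
\ref{conjugate} there are matrices $V_i$, invertible over $\U$, such
that $A_i'=V_i^{-1}A_iV_i$ is positive; we take $V_0=I$ and $V_\ell=I$.
By \eqref{change} there is an ESSE over $\U$ from $A'_{i-1}$ to $A'_i$.
Proposition \ref{onestep} then gives
$A=A_0'\approx A_1'\approx\dots\approx A_\ell'=B$.
\end{proof}

\begin{remark}
When $A$ and $B$ are positive, the proof gives more than the statement.
In the SSE it produces, every factor is positive, and every intermediate
matrix is conjugate over $\U$ to one of the given $A_i$. In particular,
no new matrix sizes occur.
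\end{remark}

\appendix
\section{From nonnegative to positive matrices}\label{positiveapp}

The next proposition is known. It is obtained in
\cite[Appendix B]{BKR} from a theorem of Kim and Roush on Boolean
matrices \cite{KR0}. We give a direct proof, whose last step uses the
same column addition as theirs. Recall that a nonnegative square matrix
$A$ is \emph{irreducible} if its graph, with an edge $i\to j$ whenever
$A(i,j)>0$, is strongly connected. Let $e_i$ be the $i$th standard
column vector.

\begin{proposition}\label{positive}
Every nonnegative, eventually rank one matrix $A$ over $\U$ is SSE over
$\U_+$ to a positive matrix.
\end{proposition}

\begin{proof}
\emph{Step 1: irreducibility.} If row $i$ of $A$ is zero, let $R$ be $I$
without column $i$, and let $S$ be $A$ without row $i$. Then $A=RS$, and
$SR$ is $A$ with row and column $i$ deleted. A zero column is removed
symmetrically. As $\lambda\neq0$, repeating this leads to a matrix with
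no zero row or column, which we again call $A$. Its powers have no zero
row or column either, so a power of rank one is positive. Thus $A$ is
irreducible. Since $\textnormal{tr}\,A=\lambda\neq0$, some $A(i,i)$ is
positive.

\emph{Step 2: one positive row.} Let $A$ be irreducible with $A(i,i)>0$,
and suppose its $i$th row $a$ has a zero entry. Take $\epsilon\in\U$ with
$0<\epsilon<1$, and let $C=A-\epsilon e_ia$. Then $C$ is nonnegative and
has the same graph as $A$. We have
\[
A=\begin{pmatrix}C&\epsilon e_i\end{pmatrix}
\begin{pmatrix}I\\a\end{pmatrix}
\ \approx\
\begin{pmatrix}I\\a\end{pmatrix}
\begin{pmatrix}C&\epsilon e_i\end{pmatrix}
=\begin{pmatrix}C&\epsilon e_i\\ aC&\epsilon A(i,i)\end{pmatrix}=A' .
\]
The support of $aC$ consists of the endpoints of edges which start in the
support of $a$. It contains the support of $a$, because $i$ lies in that
support, and the containment is strict by irreducibility. The new vertex
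has edges to and from $i$, so $A'$ is irreducible. The last row of $A'$
has a positive diagonal entry and fewer zeros than $a$. Repeating with
this row, we reach an irreducible matrix with a positive row.

\emph{Step 3: all rows positive.} Suppose $A$ is irreducible and some,
but not all, of its rows are positive. Then there is an edge $j\to i$
such that row $i$ is positive and row $j$ is not. Let $u$ be the row
vector with $0$ in position $i$ and $1$ elsewhere. For $\epsilon>0$ in
$\U$, put $E=I+\epsilon e_iu$, so that $E^{-1}=I-\epsilon e_iu$. The
matrix $C=E^{-1}A$ differs from $A$ only in row $i$, and for small
$\epsilon$ that row is still positive. Hence $A=EC\approx CE$. Since
$CE\geq C$, the matrix $CE$ is positive wherever $A$ is. Its $j$th row is
the $j$th row of $A$ plus $\epsilon A(j,i)u$, which is positive. So $CE$
is irreducible and has more positive rows than $A$. Repeating this step
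finishes the proof.
\end{proof}

\end{document}
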